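\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Fork}{\mathrm{Fork}}

\begin{document}
\title{A tight relation between regular resolution width and tree size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how large the regular resolution width of a set of clauses with a small regular tree refutation can be. For $n$ variables, clauses of width $k\ge3$ and tree size $S$, the answer is $\min\{n,S,kS/\log S\}$. In particular, there are sets of $3$-clauses in $n$ variables that have regular tree refutations of size $O(n\log n)$, but require regular width $\Omega(n)$.
\end{abstract}

\maketitle

\section*{Introduction}

A set of narrow clauses with a short resolution refutation also has a narrow refutation \cite{BW}. Urquhart \cite{U12} showed that this principle fails for regular resolution. His examples in $n$ variables have clauses of polylogarithmic width, regular tree refutations of quasi-polynomial size, and regular width $\Omega(n/\log n)$.

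The main theorem below (Theorem~\ref{main}) improves all three parameters at once, and shows that they cannot be improved further. It gives sets of clauses of width $3$, with regular tree refutations of size $O(n\log n)$, whose regular width is $\Omega(n)$. More generally, the largest regular width compatible with $n$ variables, clause width $k\ge3$ and regular tree size $S$ is
\[
\Theta\bigl(\min\{n,\ S,\ kS/\log S\}\bigr).
\]
We also show that clauses of logarithmic width allow regular width $(1-\varepsilon)n$ with tree size $O(n)$, and that bounded general width allows regular width $\Omega(n/\log^* n)$.

After some preliminaries, we treat clauses of logarithmic width, where the argument is short. We then construct the narrow clause sets, prove the general upper bound on regular width, and finally analyse the construction.

\section{Resolution proofs and the Adversary}

We write $u_1,\dots,u_i\to v_1\vee\dots\vee v_j$ for the clause $\neg u_1\vee\dots\vee\neg u_i\vee v_1\vee\dots\vee v_j$, and $\bot$ for an empty disjunction. The \emph{width} of a clause is its number of literals; a \emph{$k$-clause} has width at most $k$. The width of a refutation is that of its widest clause, and its \emph{size} is its number of clause occurrences. A refutation is \emph{regular} if no path in it resolves twice on the same variable. The \emph{general width} of a contradictory set of clauses $\Sigma$ is the least width of a refutation of $\Sigma$. Its \emph{regular width} is the least width of a regular refutation.

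A \emph{decision tree for $\Sigma$} queries variables, never twice on one path, and names at each leaf a clause of $\Sigma$ falsified by the answers on the path to that leaf. We use the standard correspondence with tree refutations. A tree refutation of size $S$ yields a decision tree with at most $S$ leaves. A decision tree with $L$ leaves and depth $h$ yields a regular tree refutation of size less than $2L$ and width at most $h$.

Our lower bounds use a form of the Prover--Adversary game of \cite{AD,U12}. Given a regular refutation of $\Sigma$, the Adversary walks from the empty clause towards the initial clauses, holding a total assignment $\alpha$ that falsifies the current clause $C$. If $C$ was derived by resolving on $u$, we say that $u$ is \emph{queried}. The Adversary may then change $\alpha$ on variables outside $C$, and he moves to a premiss falsified by $\alpha$.

Every variable of the current clause has been queried. Hence the walk cannot end as long as every clause of $\Sigma$ falsified by $\alpha$ contains an unqueried variable. A variable is \emph{forgotten} if it has been queried but does not occur in the current clause.

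\begin{lem}\label{forget}
Suppose that $u$ is forgotten. Then every total assignment falsifying the current clause falsifies a clause of $\Sigma$ in which $u$ does not occur.
\end{lem}

\begin{proof}
Continue the walk with this assignment until it reaches a clause of $\Sigma$. The variable $u$ could return to the current clause only by being resolved on a second time.
\end{proof}

Logarithms are to base two, $[D]=\{1,\dots,D\}$, and $[a,b)$ denotes an interval of integers. An \emph{$s$-block} is an interval $[p,p+s)$ where $p\ge0$ is a multiple of $s$.

\section{Size and width of regular resolution proofs}

Ben-Sasson and Wigderson \cite{BW} proved that a set of $k$-clauses in $n$ variables has general width $k+O(\sqrt{n\log S})$ if it has a refutation of size $S$, and at most $k+\log S$ if that refutation is a tree. The following theorem rules out both bounds for regular width.

\begin{thm}[Urquhart \cite{U12}]\label{urq}
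For infinitely many $n$ there is a set of $n^{O(\log^4n)}$ clauses of width $O(\log^5n)$, in $n-1$ variables, that has a regular tree refutation of size $n^{O(\log^4n)}$ and regular width $\Omega(n/\log n)$.
\end{thm}

Regular width is also large for examples that separate regular from general size. As observed in \cite{U12}, those of Alekhnovich, Johannsen, Pitassi and Urquhart \cite{AJPU} have $O(n^2)$ variables, bounded general width and regular width $\Omega(n)$. Those of \cite{U11} have $O(n\log\log n)$ variables, general width $O(\log\log n)$ and regular width $\Omega(n/\log n)$. Later, Vinyals, Elffers, Johannsen and Nordstr\"om \cite{VEJN} lifted depth lower bounds to regular size lower bounds, and Alekseev and Itsykson \cite{AI} did so for regular resolution over parities. The formulas in these size separations are designed to have no small regular refutations, so they do not improve Theorem~\ref{urq}. Berkholz \cite{B} proved that deciding regular width is PSPACE-complete.

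From \cite{AJPU,U12} we take the idea of adding to a clause, with both signs, a \emph{guard} variable that the refutation is likely to have forgotten. In \cite{U12} it is applied to pebbling formulas on the graphs of Paul, Tarjan and Celoni \cite{PTC}. This cannot give more than $n/\log n$, because of the upper bounds for pebbling graphs of bounded indegree \cite{HPV,DT}.

We start instead from graphs of logarithmic degree that expand at every scale. These, and the density condition in Lemma~\ref{crowd}, go back to Erd\H{o}s, Graham and Szemer\'edi \cite{EGS}; a sharp analysis is given by Alwen, Blocki and Pietrzak \cite{ABP}. Our main task is to express their $n\log n$ edges by $3$-clauses in only $O(n)$ variables. One ingredient is Tseitin's parity clauses \cite{T}, placed on expanders as in \cite{U87}.

\section{Two combinatorial lemmas}

A map $\varphi:X\times[D]\to Y$ is an \emph{$\varepsilon$-disperser} if $\varphi(U\times[D])$ meets $V$ whenever $U\subseteq X$, $V\subseteq Y$, $|U|\ge\varepsilon|X|$ and $|V|\ge\varepsilon|Y|$. For such $U$, it follows that $|\varphi(U\times[D])|>(1-\varepsilon)|Y|$. Both lemmas of this section are standard.

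\begin{lem}\label{disp}
If $0<\varepsilon<1$ and $1\le|Y|\le2|X|$, there is an $\varepsilon$-disperser from $X$ to $Y$ with $D=\lceil3/\varepsilon^2\rceil$.
\end{lem}

\begin{proof}
A random map fails for a given pair $U,V$ with probability at most $(1-\varepsilon)^{\varepsilon D|X|}\le e^{-3|X|}$. There are at most $2^{3|X|}$ pairs.
\end{proof}

All our dispersers have this value of $D$. Let $T$ be a finite set of natural numbers. An $s$-block $[p,p+s)$ is \emph{$\theta$-crowded} for $T$ if $|T\cap[p,p+\lambda)|>\theta\lambda$ for some positive multiple $\lambda$ of $s$. A crowded block remains crowded when $T$ grows.

\begin{lem}\label{crowd}
The union of the $\theta$-crowded $s$-blocks has at most $|T|/\theta$ elements.
\end{lem}

\begin{proof}
Take the first crowded block and an interval witnessing that it is crowded. Then do the same for the first crowded block beyond that interval, and so on. The chosen intervals are disjoint and cover all crowded blocks, and $T$ has density greater than $\theta$ in each.
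\end{proof}

\section{Clause sets with almost maximal regular width}

\begin{thm}\label{wide}
For $0<\varepsilon<1/4$ and $n\ge2$ there is a set of $n2^{O(1/\varepsilon^2)}$ clauses of width $O(\varepsilon^{-2}\log n)$, in $n$ variables, that has a regular tree refutation of size $n2^{O(1/\varepsilon^2)}$ and regular width at least $(1-4\varepsilon)n-1$.
\end{thm}

\begin{proof}
We define a graph on $[0,n)$. For each interval $K=[i2^j,(i+2)2^j)$ with $i\ge0$ and $0\le j\le\lceil\log n\rceil$, take an $(\varepsilon/24)$-disperser $\varphi$ from $K$ to $K$. Include the edge from $a$ to $\varphi(a,d)$ whenever $a<\varphi(a,d)<n$. The outdegree is $O(\varepsilon^{-2}\log n)$.

An interval $J\subseteq[0,n)$ of length $\lambda\ge2$ lies in some $K$ with $|K|<4\lambda$. So if $X,Y\subseteq J$ each have at least $\varepsilon\lambda/6$ elements and $\max X<\min Y$, there is an edge from $X$ to $Y$.

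Take the unit clause $x_0$ and, for each $a$, the clause $C_a=(x_a\to\bigvee x_{a'})$, where $a'$ ranges over the successors of $a$. Let $\psi$ be an $\varepsilon$-disperser from $[0,n)$ to itself, and call the variables $x_{\psi(a,d)}$ the guards of $a$. Replace $C_a$ by all the clauses obtained by adding one literal for each guard not already in $C_a$. A decision tree queries $x_{n-1},x_{n-2},\dots$ until it finds a true $x_a$, and then queries the guards of $a$. This gives the size bound.

For a set $T\subseteq[0,n)$, call $a\in[0,n)$ \emph{safe} if $\{a\}$ is not $(1-\varepsilon)$-crowded; in particular $a\notin T$. Given a safe $a$, let $R$ be the set of vertices reachable from $a$ by paths avoiding $T$, and let $U=[a,n)\setminus(T\cup R)$. We claim that
\begin{equation}\label{unreach}
|U\cap[a,a+\lambda)|\le\varepsilon\lambda/2\qquad(0\le\lambda\le n-a).
\end{equation}
This is clear for $\lambda\le1$. Let $\lambda\ge2$ be a least counterexample, and put $\mu=\lfloor\lambda/2\rfloor$. Then $R\cap[a,a+\mu)$ has at least $\varepsilon\mu-\varepsilon\mu/2\ge\varepsilon\lambda/6$ elements, and $U\cap[a+\mu,a+\lambda)$ has more than $\varepsilon\lambda/4$. So there is an edge from $R$ to $U$, which is impossible.

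Now consider a regular refutation. Let $T$ be the set of indices of queried variables, and $Q=\lfloor(1-3\varepsilon)n\rfloor$. While $|T|\le Q$, Lemma~\ref{crowd} gives at least $2\varepsilon n$ safe vertices. The Adversary keeps two conditions true:
\begin{itemize}
\item the true variables form a path from $0$ to a safe vertex $a$;
\item at most $\varepsilon a/2$ vertices below $a$ are safe.
\end{itemize}
He starts with $a=0$. The only falsified clause is an extension of $C_a$, and it contains the unqueried variable $x_a$, so the walk continues.

Suppose that a query enlarges $T$ to $T'$, where $|T'|\le Q$, and let $R,U$ be defined from $T$. By \eqref{unreach} and the second condition, at most $\varepsilon n/2$ of the vertices safe for $T'$ lie outside $R$. The Adversary extends his path, avoiding $T$, to the least $a'\in R$ that is safe for $T'$. The vertices in $[a,a')$ that are safe for $T'$ belong to $U$, so \eqref{unreach} preserves the second condition.

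When $|T|=Q$, the same count gives $|R|\ge\varepsilon n$. If the current clause had width at most $Q-\varepsilon n$, at least $\varepsilon n$ variables would be forgotten, and some $a'\in R$ would have a forgotten guard. Extending the path to $a'$ changes only unqueried variables, and the only clause of the set then falsified contains this guard. This contradicts Lemma~\ref{forget}.
\end{proof}

Taking $\varepsilon=(\log n)^{-1/3}$ gives clauses of width $O(\log^{5/3}n)$, tree size $n^{1+o(1)}$ and regular width $n-o(n)$.

\section{Constructing narrow clause sets with large regular width}\label{construction}

It helps to picture the end of the Adversary's path as a token moving to the right. At each position it needs a choice among about $\log n$ edges, and we cannot afford a variable for each edge. So all positions in a block will share the variables that make this choice.

Shared variables can be used only once, and therefore a block used for an edge must be no longer than that edge. This leads to several levels of blocks, with small blocks for short edges. The token must also be able to wait in a smallest block until a constant fraction of that block has been queried. Parity clauses provide this delay. Their cost is exponential in the size of the block, but these blocks are very small.

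Fix the constants
\[
\eta=2^{-50},\qquad \gamma=2^{-61},\qquad c=\gamma/18,\qquad D=\lceil3/\eta^2\rceil.
\]

\subsection{Cones}

Let $b\ge16$ be a power of two. For $a\in\mathbb Z_b$, the \emph{cone} $K_a$ is a directed graph with the disjoint layers
\[
L_i=\{a+v: 2^i\le v<2^{i+1}\}\subseteq\mathbb Z_b\qquad(0\le i<\log b).
\]
The edges from each layer to the next are given by an $\eta$-disperser. We write $\varphi_a(v,d)$ for the $d$th successor of the node $v$. The \emph{root} is $a+1$, and the $b/2$ nodes of the last layer are the \emph{ports}. Given $T\subseteq\mathbb Z_b$, a node is \emph{open} if some path from the root to it, including both ends, avoids $T$.

\begin{lem}\label{cone}
The ports of each $K_a$ can be numbered $0,\dots,b/2-1$ so that the following holds. For every $T$ with $|T|\le2^{-56}b$ and every $i$, port $i$ is open in $K_a$ for all but at most $b/8$ values of $a$.
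\end{lem}

\begin{proof}
Fix $T$, regard it as a subset of $[0,b)$, and apply Lemma~\ref{crowd} to $T\cup(T+b)$ with $s=1$ and $\theta=\eta/2$. At most $4|T|/\eta\le b/16$ values of $a$ are crowded. For any other $a$, the set $T$ has density at most $\eta$ in every layer of $K_a$. In particular the root is open. By induction, using the dispersers, at least a fraction $1-2\eta$ of each layer is open.

Number the ports of the cones independently and uniformly at random. For given $T$ and $i$, the probability that port $i$ fails to be open for more than $b/16$ uncrowded values of $a$ is at most $2^b(2\eta)^{b/16}<2^{-2b}$. There are fewer than $2^{2b}$ pairs $T,i$.
\end{proof}

\subsection{Positions, scales and cores}

The construction has parameters $n=2^m\ge16$, $k\ge3$ and $t\ge1$. Put $\kappa=k-2$ and $b_0=n$. For $\ell\in[t]$, let $b_\ell$ be the least power of two such that
\[
b_\ell\ge\max\{16,\ (2/\kappa)\log b_{\ell-1}\}.
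\]
Then $b_0\ge b_1\ge\dots\ge b_t$. Write $s=b_t=2^\sigma$.

The \emph{positions} are the integers in $[0,4n)$. We identify each $b_\ell$-block of positions with $\mathbb Z_{b_\ell}$, so that each position has a cone at each level $\ell\in[t]$, numbered as in Lemma~\ref{cone}.

A \emph{scale} is an integer $j$ with $\sigma\le j<m$. Its \emph{level} is the unique $\ell$ with $b_\ell\le2^j<b_{\ell-1}$. Its \emph{port number} is $\lfloor j/\kappa\rfloor$, which is less than $b_\ell/2$.

For a $2^j$-block $I$, let $I^+$ be the $2^{j+1}$-block immediately after the $2^{j+1}$-block containing $I$. Whenever $j$ is a scale and $I^+\subseteq[0,4n)$, fix an $\eta$-disperser from $I$ to $I^+$, and write $\Gamma_j(a,d)$ for its value at $(a,d)$.

On each $s$-block $B$, fix an undirected graph $H_B$. It consists of a path through all of $B$, together with the edges $\{v,\varphi(v,d)\}$ of an $\eta$-disperser from $B$ to itself, omitting loops. It has $O(s)$ edges.

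If $|T\cap B|\le s/8$, then $H_B-T$ has a component with at least $3s/4$ vertices. Otherwise its components could be divided into two groups with at least $s/8$ vertices each, and the disperser would join the groups. We call this component the \emph{core} of $B$ for $T$. The core can only shrink as $T$ grows, and for $T=\emptyset$ it is $B$.

\subsection{The clauses}

$\Fork(u;u_1,\dots,u_l)$ is the set of clauses
\[
f_{i-1}\to u_i\vee f_i\quad(1\le i<l),\qquad f_{l-1}\to u_l,
\]
where $f_0=u$ and $f_1,\dots,f_{l-1}$ are new variables. We call it \emph{the fork of $u$}. It is satisfied if all the $f_i$ are false. To \emph{route it to $u_i$} is to make $f_0,\dots,f_{i-1}$ and $u_i$ true, leaving the later $f$'s false; this also satisfies it.

The set $\Sigma(n,k,t)$ consists of five groups of clauses.

\begin{enumerate}[(A)]
\item \emph{Start.} The unit clause $r_0$.

\item \emph{Junctions.} For each position $a$, $\Fork(x_a;r_a,y_a^1,\dots,y_a^t,e_a)$.

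\item \emph{Delays.} For each $s$-block $B$, the clauses $\neg r_a\vee\neg r_{a'}$ for distinct $a,a'\in B$. For each $v\in B$, the clause $w_v\to x_{v+s}$ (read as $w_v\to\bot$ if $v+s\ge4n$), and the equation
\[
r_v+w_v+\sum_{E\ni v}\xi_E=0\pmod2,
\]
where there is a variable $\xi_E$ for each edge $E$ of $H_B$. Each equation is written as a set of $3$-clauses, using new variables for its partial sums.

\item \emph{Cones.} For each level $\ell$ and position $v$, $\Fork(z_v^\ell;z_{v,1}^\ell,\dots,z_{v,D}^\ell)$. For each position $a$, with cone $K_a$ at level $\ell$, and each $d\in[D]$, the clauses
\begin{align*}
y_a^\ell&\to z_v^\ell&&\text{if $v$ is the root of $K_a$,}\\
y_a^\ell,\ z_{v,d}^\ell&\to z^\ell_{\varphi_a(v,d)}&&\text{if $v$ is a node of $K_a$ other than a port,}\\
y_a^\ell,\ z_{v,d}^\ell&\to\textstyle\bigvee_j x_{\Gamma_j(a,d)}&&\text{if $v$ is port $i$ of $K_a$.}
\end{align*}
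The disjunction is over the scales $j$ of level $\ell$ and port number $i$ for which $\Gamma_j(a,d)$ is defined. There are at most $\kappa$ such scales, and there may be none.
\end{enumerate}

The variables so far are the \emph{main} variables. Each is \emph{attached} to a position. A variable $\xi_E$ is attached to one end of $E$, and the partial sums of an equation are attached to its vertex. The new variables of the fork of $u$ are attached where $u$ is. Every other variable is attached to its first subscript.

\begin{enumerate}[(A)]
\setcounter{enumi}{4}
\item \emph{Traps.} Let $\psi$ be a $(c/8)$-disperser from the set of positions to itself, of constant degree $D'$. For each position $a$, take
\[
\Fork(e_a;g_{\psi(a,1)},\dots,g_{\psi(a,D')})\quad\text{and}\quad\Fork(g_a;h_{u_1},\dots,h_{u_l}),
\]
where $u_1,\dots,u_l$ are the main variables attached to $a$. For each main variable $u$, take $\neg h_u\vee u$ and $\neg h_u\vee\neg u$.
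\end{enumerate}

The variables introduced in (E) are the \emph{trap} variables. We attach $g_a$ to $a$, $h_u$ to the position of $u$, and the new fork variables as before. In all, $\Sigma(n,k,t)$ has $O(tn)$ variables and $O(n(b_1+\dots+b_t))$ clauses, each of width at most $k$.

\section{An upper bound on regular width}

We first bound the regular width of an arbitrary set of clauses with a small tree refutation. The next lemma is the argument of Hopcroft, Paul and Valiant \cite{HPV}, in the two-person form of Dymond and Tompa \cite{DT}. We include a proof because we need it for large indegree.

\begin{lem}\label{dt}
Let $G$ be a directed acyclic graph with at most $E$ edges and indegree at most $d$, where $E\ge2d\ge2$. Some vertices are secretly marked, and one marked vertex is given. Then a marked vertex with no marked predecessor can be found by inspecting $O(E/\log(E/d))$ vertices.
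\end{lem}

\begin{proof}
Fix $d$, and let $dF(x)$ be the worst-case cost for graphs with at most $xd$ edges. Inspecting the tails of all edges shows that $F(x)\le x$.

Let $x$ be large, $L=\log x$ and $\theta=4x/L$. In a topological order, let $V_1$ be the longest initial segment containing the heads of at most $xd/2$ edges, and let $V_2$ be the rest. At most $(x/2+1)d$ edges have their heads in $V_2$. If the given vertex is in $V_1$, we search in $V_1$ alone. Otherwise there are two cases.

If at most $\theta d$ edges go from $V_1$ to $V_2$, inspect their tails. Continue in $V_1$ if one of them is marked, and in $V_2$ if not. If more than $\theta d$ edges go from $V_1$ to $V_2$, first search the subgraph on $V_2$. Inspect the predecessors of the vertex found, and if one is marked, continue from it in $V_1$. Thus
\[
F(x)\le\max\{\theta+F(x/2+1),\ \ F(x/2+1-\theta)+1+F(x/2)\}.
\]

We show by induction that $F(x)\le Ax/\log x$ for $x\ge2$, where $A=\max\{16,\log x_0\}$ and $x_0$ is a large absolute constant. For $x\le x_0$ this follows from $F(x)\le x$. For $x>x_0$, all the arguments of $F$ on the right lie between $x/4$ and $x-1$. The first term is then at most $4x/L+3Ax/(4L)\le Ax/L$. The second is at most
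\[
\frac{A(x+1-\theta)}{L-2}+1=\frac{Ax}{L}-\frac{2Ax}{L(L-2)}+\frac A{L-2}+1\le\frac{Ax}L.\qedhere
\]
\end{proof}

\begin{thm}\label{upper}
A set of $k$-clauses with a tree refutation of size at most $S$, where $S\ge4$, has a decision tree of depth $O(kS/\log S)$. Hence its regular width is $O(kS/\log S)$.
\end{thm}

\begin{proof}
Take a decision tree with at most $S$ leaves. We describe how to find a clause falsified by an unknown assignment $\alpha$.

First construct a path $v_1,\dots,v_l$ from the root to a leaf. If one of the two subtrees below $v_i$ has at most $\sqrt S$ leaves, call it the \emph{side tree} of $v_i$, and proceed into the other without a query. Otherwise query the variable at $v_i$ and follow the answer. Each query discards more than $\sqrt S$ leaves, so there are at most $\sqrt S$ queries. Regard the leaf $v_l$ as its own side tree.

Form a graph on the nodes $v_i$ that have side trees. For $j<i$, put an edge from $v_j$ to $v_i$ if the variable at $v_j$ occurs in a clause at a leaf of the side tree of $v_i$. There are at most $kS$ edges, and the indegree is at most $k\sqrt S$. Mark $v_l$, and mark any other $v_i$ at which $\alpha$ selects the side tree. A mark can be inspected with one query. By Lemma~\ref{dt}, $O(kS/\log S)$ queries find a marked $v_i$ with no marked predecessor.

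Follow $\alpha$ through the side tree of $v_i$, with at most $\sqrt S$ further queries, to a leaf with clause $C$. Each variable of $C$ labels a node on the path from the root to this leaf. That node is $v_i$, or lies in its side tree, or was queried in the first phase, or is an unmarked predecessor of $v_i$. In each case $\alpha$ agrees with the path there. So $\alpha$ falsifies $C$, and $k$ more queries suffice to read all its variables.
\end{proof}

\section{Separating regular size and width}

We return to the set $\Sigma=\Sigma(n,k,t)$ of Section~\ref{construction}. All implied constants are absolute.

\subsection{A small refutation}

\begin{lem}\label{small}
$\Sigma$ has a regular tree refutation of size $O\bigl(n(b_1+\dots+b_t+2^{O(s)})\bigr)$. If $k=3$, its general width is $O(s)$.
\end{lem}

\begin{proof}
We build a decision tree that queries a list of variables until it finds a true one. The \emph{cost} of a variable is the number of leaves needed to finish when it is true and all earlier variables in the list are false. Once $u_1,\dots,u_l$ have been listed, the variables $f_{l-1},\dots,f_0$ of $\Fork(u;u_1,\dots,u_l)$ can be listed in this order, at cost $1$ each.

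Begin with the variables $h_u$, at cost $2$ each. Continue with the forks of the $g_a$, and then those of the $e_a$. Next treat the $s$-blocks from right to left. For a block $B$, all $x_a$ with $a$ beyond $B$ have been listed, and we add the following.
\begin{enumerate}[(1)]
\item The variables $w_v$ for $v\in B$, at cost $1$ each.
\item The variables $r_a$ for $a\in B$, at cost $2^{O(s)}$ each. If $r_a$ is true, query all remaining variables in the equations of $B$. Either a second $r_{a'}$ is true, or the equations sum to $1=0$. In both cases a clause of (C) is false.
\item The variables $y_a^\ell$ for $a\in B$, at cost $O(b_\ell)$ each. If $y_a^\ell$ is true, go through the layers of its cone from last to first. At each node $v$, query the $z_{v,d}^\ell$, and then the fork of $z_v^\ell$ in the order above. The first answer $1$ falsifies a clause of (D), since every position $\Gamma_j(a,d)$ lies beyond $B$. If all answers are $0$, the clause for the root is false.
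\item The forks of the $x_a$ for $a\in B$.
\end{enumerate}
If all listed variables are false, so is (A). Adding the costs gives the size bound.

For the width bound, derive the unit clauses $\neg u$ in the order of the list, reusing the earlier ones. Step (2) involves only $O(s)$ variables. In step (3), derive $\neg y_a^\ell\vee\neg z$ for each queried variable $z$ in turn. When $k=3$, this and all remaining steps have bounded width.
\end{proof}

\subsection{Moving the token}

Let $T$ be a set of positions. From now on, a \emph{crowded} block is an $s$-block that is $\gamma$-crowded for $T$. An uncrowded block $B$ has $|T\cap B|\le\gamma s$, so it has a core. A position is \emph{safe} if it lies in the core of an uncrowded block. Safe positions are not in $T$.

Let $v$ lie in the $s$-block $B=[p,p+s)$, where $p\le n$. An assignment \emph{rests at $v$} if
\begin{enumerate}[(i)]
\item $w_v\to x_{v+s}$ is the only clause of $\Sigma$ that it falsifies, and
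\item every true variable is a main variable attached to a position below $p+s$.
\end{enumerate}
Then $w_v$ is the only true variable $w_{v'}$ with $v'\in B$.

A change to an assignment \emph{avoids $T$} if it affects only main variables attached to positions outside $T$. Suppose that $\alpha$ rests at $v$, and that $v,v'$ are distinct positions in the core of $B$. Flip $w_v$, $w_{v'}$ and the variables $\xi_E$ along a path from $v$ to $v'$ in the core, and recompute the partial sums at the vertices of the path. This change avoids $T$, and the result rests at $v'$. We call it \emph{sliding} to $v'$.

\begin{lem}\label{reach}
Let $\alpha$ rest at a safe position of $B=[p,p+s)$, where $p\le n$. Put $I_\sigma=[p+s,p+2s)$ and $I_{j+1}=I_j^+$. For $\sigma\le j\le m$ we have $I_j\subseteq[p+s,p+3\cdot2^j)$, and there is a set $R_j\subseteq I_j\setminus T$ with $|R_j|\ge\frac23\,2^j$ and the following property. For each $a\in R_j$, a change avoiding $T$ turns $\alpha$ into an assignment $\alpha_a$ such that
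\begin{enumerate}[\em(1)]
\item the first clause of the fork of $x_a$ is the only falsified clause of $\Sigma$, and
\item $x_a$ is the only true variable attached to a position in or beyond $I_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The block $I_{j+1}$ lies beyond $I_j$, and ends at most $3\cdot2^j$ positions after the end of $I_j$. The inclusion follows by induction, and shows that every $I_j$ consists of positions. Since $B$ is not crowded, $T$ has density at most $3\gamma$ in each $I_j$.

Let $R_\sigma$ consist of the positions $v+s\notin T$ with $v$ in the core of $B$. There are at least $(3/4-3\gamma)s\ge2s/3$ of them. To obtain $\alpha_{v+s}$, slide to $v$ and make $x_{v+s}$ true.

Suppose that $R_j$ is given, where $j<m$ has level $\ell$ and port number $i$. The interval $I_j$ is a union of $b_\ell$-blocks. Those in which $T$ has density above $2^{-56}$ make up at most a fraction $3\gamma\,2^{56}<1/8$ of $I_j$. By Lemma~\ref{cone}, port $i$ of the level-$\ell$ cone of $a$ is therefore open for at least three quarters of the positions $a\in I_j$. Let $U$ be the set of such positions in $R_j$. Then $|U|\ge\frac5{12}2^j$, so
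\[
R_{j+1}=\Gamma_j(U\times[D])\setminus T
\]
has density at least $1-\eta-3\gamma\ge2/3$ in $I_{j+1}$.

Let $a'=\Gamma_j(a,d)\in R_{j+1}$ with $a\in U$, and choose a path avoiding $T$ from the root of $K_a$ to port $i$. Starting from $\alpha_a$, route the fork of $x_a$ to $y_a^\ell$. At each node $v$ of the path before the port, route the fork of $z_v^\ell$ to the variable $z_{v,d'}^\ell$ for the edge taken. At the port $v$, route it to $z_{v,d}^\ell$. Finally make $x_{a'}$ true.

This change avoids $T$. Apart from $x_{a'}$, it is confined to the $b_\ell$-block of $a$, where by (2) only $x_a$ was true before. So $y_a^\ell$ is the only true variable $y^\ell_v$ in that block. Each true $z_{v,d'}^\ell$ in the block occurs with $y_a^\ell$ on the left of just one clause of (D), and we have satisfied that clause. Hence (1) and (2) hold for $a'$.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lower}
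If $cn\ge6$, every regular refutation of $\Sigma$ contains a clause of width greater than $cn/3$.
\end{lem}

\begin{proof}
Let $T$ be the set of positions to which a queried main variable is attached, and let $Q=\lfloor cn\rfloor$. While $|T|\le Q$, Lemma~\ref{crowd} shows that at most $n/18$ positions lie in crowded blocks. The Adversary keeps two conditions true:
\begin{enumerate}[(a)]
\item $\alpha$ rests at a safe position $v$ of a block $B=[p,p+s)$;
\item at least $p/18$ positions below $p$ lie in crowded blocks.
\end{enumerate}
Note that (b) implies $p\le n$. Initially $v=0$, and only $r_0$, $w_0$ and the appropriate partial sums at $0$ are true. Under (a), the only falsified clause contains the unqueried variable $w_v$, so the walk continues.

If a query leaves $T$ unchanged, the Adversary leaves $\alpha$ unchanged. Suppose that it enlarges $T$ to $T'$, where $|T'|\le Q$. He responds with a change avoiding $T$, which cannot affect the current clause. If $B$ is not crowded for $T'$, he slides to a position in its core for $T'$.

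Suppose then that $B$ is crowded for $T'$. Take the sets $R_j$ given by Lemma~\ref{reach} for $T$. In the rest of this step, ``safe'' and ``crowded'' refer to $T'$. At most a quarter of an uncrowded block is unsafe. Therefore
\begin{equation}\label{pay}
\begin{gathered}
\text{if $R_j$ contains no safe position,}\\
\text{then at least $2^j/3$ positions of $I_j$ lie in crowded blocks.}
\end{gathered}
\end{equation}
The conclusion is impossible for $j=m$. Let $j$ be least such that $R_j$ contains a safe position $a$, and let $[p',p'+s)$ be the $s$-block of $a$.

If $j=\sigma$, then $[p,p')$ is the crowded block $B$. If $j>\sigma$, then $[p,p')$ has length at most $3\cdot2^j$ and contains $I_{j-1}$. By \eqref{pay}, it has at least $2^j/6$ positions in crowded blocks. In both cases (b) holds for $p'$, and so $p'\le n$. The Adversary takes $\alpha_a$, routes the fork of $x_a$ to $r_a$, makes $w_a$ true, and recomputes the partial sums at $a$. By Lemma~\ref{reach}, the result rests at $a$. This restores (a).

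The walk is finite, so eventually $|T|=Q$. Let $C$ be the current clause once that step is complete, and suppose that its width is at most $cn/3$. Let $Z$ be the set of positions to which variables of $C$, of either kind, are attached. Apply Lemma~\ref{reach} once more. Both $R_m\setminus Z$ and $T\setminus Z$ have at least $cn/2=(c/8)\cdot4n$ elements. Hence there are $a\in R_m\setminus Z$ and $a'\in T\setminus Z$ with $a'=\psi(a,d)$ for some $d$. Let $u$ be a queried main variable attached to $a'$. Since $a'\notin Z$, it is forgotten.

Starting from $\alpha_a$, route the fork of $x_a$ to $e_a$, that of $e_a$ to $g_{a'}$, and that of $g_{a'}$ to $h_u$. Every variable on which the result differs from $\alpha$ is unqueried, or is attached to $a$ or $a'$. So the result still falsifies $C$. The only clause of $\Sigma$ that it falsifies is $\neg h_u\vee u$ or $\neg h_u\vee\neg u$. This contradicts Lemma~\ref{forget}.
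\end{proof}

\subsection{The main theorem}

Let $W(n,k,S)$ be the largest regular width of a set of $k$-clauses that has at most $n$ variables and a regular tree refutation of size at most $S$.

\begin{thm}\label{main}
For all $n\ge1$, $k\ge3$ and $S\ge4$,
\[
W(n,k,S)=\Theta\bigl(\min\{n,\ S,\ kS/\log S\}\bigr),
\]
with absolute implied constants. Moreover, for every large $n$ there is a set of clauses such that:
\begin{enumerate}[\em(1)]
\item it has at most $n$ variables and $O(n\log n)$ clauses, each of width at most $3$;
\item it has a regular tree refutation of size $O(n\log n)$;
\item each of its regular refutations contains a clause of width $\Omega(n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M=\min\{n,S,kS/\log S\}$. The upper bounds $n$ and $S$ are immediate, and the third is Theorem~\ref{upper}.

For the lower bound, consider $\Sigma(N,k,3)$. Here $b_1=O(1+(\log N)/k)$, $b_2\le4\log b_1$ and $s=b_3\le4\log b_2$. Hence $2^{O(s)}=(\log b_1)^{O(1)}=O(b_1)$. By Lemma~\ref{small}, there is an absolute constant $A\ge1$ such that this set has at most $AN$ variables, and such that its number of clauses and the size of a regular tree refutation are both at most
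\[
AN\bigl(1+(\log N)/k\bigr).
\]
By Lemma~\ref{lower}, its regular width is $\Omega(N)$ for large $N$. Taking $k=3$ and $N$ the largest power of two with $AN\le n$ gives (1)--(3).

In general, let $N$ be the largest power of two with $N\le M/(2A)$. Then $AN\le\min\{n,S/2\}$ and $AN(\log N)/k\le S/2$, so $W(n,k,S)=\Omega(M)$. If $M$ is too small for Lemma~\ref{lower} to apply, it is bounded by a constant, and the set $\{x,\neg x\}$ suffices.
\end{proof}

Using more levels makes the general width very small as well.

\begin{cor}\label{general}
For each fixed $t\ge3$, the sets in Theorem~\ref{main}(1)--(3) can be chosen to have general width at most a constant times the $t$-fold iterated logarithm of $n$. There are also, for infinitely many $n$, sets of $3$-clauses in $n$ variables with regular tree size $O(n\log n)$, bounded general width, and regular width $\Omega(n/\log^*n)$.
\end{cor}

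\begin{proof}
Apply Lemmas~\ref{small} and~\ref{lower} to $\Sigma(N,3,t)$. We have $b_\ell\le4\log b_{\ell-1}$, which gives the first statement. Also $b_\ell=16$ whenever $b_{\ell-1}\le256$, so $s=16$ for some $t=O(\log^*N)$. For this $t$ there are $O(N\log^*N)$ variables, the tree size is $O(N\log N)$, the general width is bounded, and the regular width is $\Omega(N)$.
\end{proof}

A regular analogue of the Ben-Sasson--Wigderson bound would predict size $2^{\Omega(n)}$ for the sets in Theorem~\ref{main}(1)--(3), whose actual size is $O(n\log n)$. By Theorem~\ref{upper}, no sets of $3$-clauses with linear regular width have asymptotically smaller tree refutations.

Two questions remain open. First, Theorem~\ref{upper} is proved only for trees. If $S$ bounds the size of an arbitrary regular refutation, our lower bound still applies, and it matches the trivial upper bound $\min\{n,S\}$ when $k\ge\log S$ or $S\ge n\log n$. Outside these ranges a gap of at most a factor $(\log S)/k$ remains. Second, we do not know whether the factor $\log^*n$ in Corollary~\ref{general} can be removed.

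\begin{thebibliography}{99}

\bibitem{AJPU} M.~Alekhnovich, J.~Johannsen, T.~Pitassi and A.~Urquhart. An exponential separation between regular and general resolution. \emph{Theory of Computing} 3 (2007), 81--102.

\bibitem{AI} Y.~Alekseev and D.~Itsykson. Lifting to bounded-depth and regular resolutions over parities via games. ECCC Report TR24-128, 2024.

\bibitem{ABP} J.~Alwen, J.~Blocki and K.~Pietrzak. Sustained space complexity. \emph{EUROCRYPT} 2018; arXiv:1705.05313.

\bibitem{AD} A.~Atserias and V.~Dalmau. A combinatorial characterization of resolution width. \emph{J. Comput. System Sci.} 74 (2008), 323--334.

\bibitem{BW} E.~Ben-Sasson and A.~Wigderson. Short proofs are narrow---resolution made simple. \emph{J. ACM} 48 (2001), 149--169.

\bibitem{B} C.~Berkholz. On the complexity of finding narrow proofs. \emph{FOCS} 2012; arXiv:1204.0775.

\bibitem{DT} P.~Dymond and M.~Tompa. Speedups of deterministic machines by synchronous parallel machines. \emph{J. Comput. System Sci.} 30 (1985), 149--161.

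\bibitem{EGS} P.~Erd\H{o}s, R.~L.~Graham and E.~Szemer\'edi. On sparse graphs with dense long paths. \emph{Comput. Math. Appl.} 1 (1975), 365--369.

\bibitem{HPV} J.~Hopcroft, W.~Paul and L.~Valiant. On time versus space. \emph{J. ACM} 24 (1977), 332--337.

\bibitem{PTC} W.~Paul, R.~Tarjan and J.~Celoni. Space bounds for a game on graphs. \emph{Math. Systems Theory} 10 (1977), 239--251.

\bibitem{T} G.~S.~Tseitin. On the complexity of derivation in propositional calculus. In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part 2}, 1970, 115--125.

\bibitem{U87} A.~Urquhart. Hard examples for resolution. \emph{J. ACM} 34 (1987), 209--219.

\bibitem{U11} A.~Urquhart. A near-optimal separation of regular and general resolution. \emph{SIAM J. Comput.} 40 (2011), 107--121.

\bibitem{U12} A.~Urquhart. Width and size of regular resolution proofs. \emph{Logical Methods in Computer Science} 8(2:08) (2012), 1--15.

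\bibitem{VEJN} M.~Vinyals, J.~Elffers, J.~Johannsen and J.~Nordstr\"om. Simplified and improved separations between regular and general resolution by lifting. \emph{SAT} 2020.

\end{thebibliography}

\end{document}
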